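# Spectral fluctuations of compositional data without a fourth moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Qiu and Li proved a central limit theorem (CLT) for linear spectral statistics of the sample covariance matrix of compositional data. They assume an i.i.d. basis $w$ with finite fourth moment and analytic test functions. We show that the non-universal part of these fluctuations is an explicit additive function of the observed Simpson indices. For a basis of finite variance, subtracting it gives a distribution-free CLT if and only if $x^3\mathbb P(w>x)\to0$. For the uncorrected statistic we prove a CLT with explicit variance for every basis of finite variance, and Gaussian fluctuations on the scale $\sqrt n$ with no moment assumption. These results follow from a theorem on general exchangeable rows.

## 1. Introduction

Let $w_{ij}\ge0$ $(i\le n,\ j\le p)$ be i.i.d. copies of $w$, with $p/n\to c\in(0,\infty)$. One observes the compositions $X_{ij}=w_{ij}/\sum_lw_{il}$. If a row sum vanishes, we set $X_{ij}=1/p$ in that row.

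**Known results.** Jiang, Qiu and Li [JQL, Theorem 2.5] proved the CLT for this model when $w>0$, $\mathbb Ew^4<\infty$ and the test functions are analytic. Their limit depends on the first four moments of $w$. The closest other results known to me are these.

- Yin and Zhou [YZ] prove a CLT for general rows with dependent coordinates, and give a data-driven correction of John's test. They assume moment bounds for quadratic forms and that no eigenvalue escapes the limiting support.
- For matrices with independent entries and tail index $\alpha\in(2,4)$, Gaussian fluctuations of resolvent traces are due to Benaych-Georges and Maltsev [BM] and, for covariance matrices, Malysheva [M]. Wigner-type matrices with $\alpha<2$ are treated in [BGM].
- For sample correlation matrices with regularly varying entries and $c\ne1$, Li, Pan, Xie and Zhou [LPXZ] discovered the threshold $x^3\mathbb P(|\xi|>x)\to0$ for the universal CLT; see also [HHS]. Spearman matrices, whose rows are random permutations, are treated in [BLPZ].

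**What is new.** Theorem 1 contains the CLT of [JQL], shows that its moment condition is necessary, and gives the limit theorems that hold when that condition fails. It needs no regular variation, analyticity or spectral confinement, and it allows zero entries. Theorem 2 also replaces the i.i.d. basis by an exchangeable law that may depend on $n$.

The proofs use leave-one-out identities as in [BS], Lindeberg replacement (compare [C]), a version of the substitution principle [ZBY], and a martingale argument in the spirit of [BGM]. The main idea is to subtract each row's spectral shift before replacing that row.

## 2. Results

Put $d=p-1$, $N=n-1$ and $\gamma=d/N\to c$. Let $H=\mathbf 1^\perp\subset\mathbb R^p$, with orthogonal projection $P$. For a scale $\theta=\theta_n>0$, set
$$y_i=\frac{pX_i-\mathbf 1}{\sqrt\theta}\in H,\qquad B=\frac1N\sum_{i=1}^n(y_i-\bar y)(y_i-\bar y)^T,\qquad \tau_i=\frac{|y_i|^2}d .$$
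Thus $\theta B$ is the matrix of [JQL], and $\tau_i=(p^2\sum_jX_{ij}^2-p)/(\theta d)$ is a rescaled Simpson index. **All traces are taken on $H$**, which discards one structural zero eigenvalue.

**Test functions.** Let $\eta(z)=1\wedge\operatorname{dist}(z,[0,\infty))$. Let $\mathcal A$ be the class of real functions on $[0,\infty)$ with
$$f'(x)=\int\frac{\nu(dz)}{x-z},$$
where $\nu$ is a complex measure on a bounded subset of $\mathbb C\setminus[0,\infty)$ and $\int\eta^{-j}d|\nu|<\infty$ for all $j$. This class contains $\log(1+x)$ and $x/(1+x)$. By the Helffer–Sjöstrand formula it contains $C_c^\infty(\mathbb R)$. Put $\mathcal A_b=\{f\in\mathcal A:\|f'\|_{L^1}<\infty\}$.

**The correction.** Let $x(r)=1+\gamma+\sqrt\gamma(r+1/r)$, and expand $f(x(e^{\mathrm it}))=f_0+2\sum_{j\ge1}f_j\cos jt$. For $\tau\ge0$ and $r=\sqrt\gamma(\tau-1)$, define
$$\varphi_f(\tau)=\begin{cases}\sum_{j\ge1}f_jr^j,&|r|\le1,\\ f(x(r))-f_0-\sum_{j\ge1}f_jr^{-j},&|r|>1.\end{cases}$$
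With $\pi_\gamma$ the Marchenko–Pastur law, set
$$S_n(f)=\operatorname{tr}f(B)-d\int f\,d\pi_\gamma,\qquad \Phi_n(f)=S_n(f)-\sum_{i=1}^n\varphi_f(\tau_i).$$
In limit laws the $f_j$ are evaluated at $\gamma=c$. Put $x_\pm=(1\pm\sqrt c)^2$ and
$$\mathfrak m(f)=\frac{f(x_-)+f(x_+)}4-\frac{f_0}2,\qquad \mathfrak v(f)=2\sum_{j\ge2}jf_j^2 .$$

Call centred variables $Z_n$ *asymptotically normal* if their variances are bounded and $\mathbb Ee^{\mathrm itZ_n}-e^{-t^2\operatorname{Var}Z_n/2}\to0$ for all $t$. Our statistics are linear in $f$, so joint versions of the CLTs follow by Cramér–Wold.

If $w$ has mean $\mu$ and variance $\sigma^2\in(0,\infty)$, write
$$\xi=\frac{w-\mu}\sigma,\qquad\rho=\frac\sigma\mu,\qquad k_p=\mathbb E(\xi^4\wedge p^2),\qquad \ell_p=\mathbb E(\xi^4\wedge p\xi^2).$$

**Theorem 1 (i.i.d. basis).** *In (a)–(c), assume $0<\sigma^2<\infty$ and take $\theta=\rho^2$.*

*(a) The convergence*
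$$\Phi_n(f)\Rightarrow \mathcal N\big(\mathfrak m(f)-2f_2,\ \mathfrak v(f)\big)\tag{1}$$
*holds for all $f\in\mathcal A$ if and only if $x^3\mathbb P(w>x)\to0$. In that case, for $f\in C_c^\infty$, it remains true with $\theta$ replaced by $\hat\theta=(nd)^{-1}\sum_i|pX_i-\mathbf 1|^2$. The statistic then contains no unknown parameter.*

*(b) If $\mathbb Ew^4<\infty$, then for every $f$ that is smooth near $[x_-,x_+]$,*
$$S_n(f)\Rightarrow\mathcal N\Big(\mathfrak m(f)+(\kappa-2)f_2+\frac{\kappa'f_1}{\sqrt c},\ \mathfrak v(f)+\kappa f_1^2\Big),$$
*where $\kappa=\operatorname{Var}(\xi^2-2\rho\xi)$ and $\kappa'=3\rho^2-2\rho\,\mathbb E\xi^3$.*

*(c) Let $\mathbb Ew^4=\infty$, so that $k_p\to\infty$. For $f\in\mathcal A_b$, the variable $(S_n(f)-\mathbb ES_n(f))/\sqrt{k_p}$ is asymptotically normal, and*
$$\operatorname{Var}S_n(f)=\sigma_n^2(f)+o(k_p),\qquad \sigma_n^2(f)=np\,\mathbb E\,\varphi_f(1+\xi^2/p)^2 .$$
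*If $f$ is nondecreasing and is not constant on $[x_-,x_+]$, then $\sigma_n^2(f)\asymp k_p$ and*
$$\frac{S_n(f)-\mathbb ES_n(f)}{\sigma_n(f)}\Rightarrow\mathcal N(0,1).$$
*In particular, no deterministic centring makes $S_n(f)$ tight. If $\ell_p^2=o(n\sqrt{k_p})$, the centring $\mathbb ES_n(f)$ may be replaced by $n\mathbb E\varphi_f(\tau_1)$.*

*(d) Let $w\ge0$ have any law, and choose $\theta_n$ so that $\tau_1$ is tight. For $f\in\mathcal A_b$, the variable $(S_n(f)-\mathbb ES_n(f))/\sqrt n$ is asymptotically normal. If $w$ has a regularly varying tail of index $\alpha\in(0,2)$, then $\theta_n$ can be chosen so that $\operatorname{Var}S_n(f)\asymp n$ for $f(x)=\log\frac{1+x}{2+x}$.*

For a regularly varying tail of index $\alpha\in(2,4)$, the scale in (c) is $n^{1-\alpha/4}$ up to a slowly varying factor, and the explicit centring is valid for $\alpha>8/3$. I do not compute the centring for heavier tails, nor the variance in (d). For special $f$, the limits in (c) and (d) may be degenerate.

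Now let $y_1,\dots,y_n$ be **any** i.i.d. vectors in $H$ with exchangeable coordinates, whose law may depend on $n$. Define $B,\tau_i,S_n,\Phi_n$ as before. For a generic row $y$, put $\tau=|y|^2/d$, $u=y/|y|$ and $s=\sum_ju_j^4\in[1/p,1]$. If $y=0$, draw $u$ uniformly from the unit sphere of $H$. Define
$$K=n\operatorname{Var}\frac1{1+\tau}+n\mathbb Es,\qquad L=n|\mathbb E\tau-1|+n\mathbb E\frac{(\tau-1)^2}{1+\tau}+n\mathbb Es .$$
Then $n/p\le K\le L\le\infty$.

**Theorem 2 (exchangeable rows).**

*(i) Let $f\in\mathcal A$. If $L=o(n)$, then $\Phi_n(f)=O_P(1+L^2/n)$. If $L=o(\sqrt n)$, then (1) holds, and for all real functions $h_n$ with $\mathbb Eh_n(\tau)^2=O(1/n)$,*
$$\mathbb Ee^{\mathrm i\Phi_n(f)+\mathrm i\sum h_n(\tau_i)}-\mathbb Ee^{\mathrm i\Phi_n(f)}\,\mathbb Ee^{\mathrm i\sum h_n(\tau_i)}\to0.\tag{2}$$
*In that case, for $f\in C_c^\infty$, (1) also holds after dividing $B$ and all $\tau_i$ by $\bar\tau=n^{-1}\sum\tau_i$.*

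*(ii) If $\tau\to1$ and $s\to0$ in probability, then $\operatorname{Var}\Phi_n(f)=O(1)+o(K)$ for $f\in\mathcal A_b$.*

*(iii) If $\tau$ is tight, then $(S_n(f)-\mathbb ES_n(f))/\sqrt n$ is asymptotically normal for $f\in\mathcal A_b$.*

## 3. Tools

We quote two results.

**Wishart CLT** ([BS] for analytic $f$, [NY] for smooth $f$). If the rows are *Gaussian*, meaning $y_i\sim\mathcal N(0,P)$, then $NB$ is a standard Wishart matrix on $H$ with $N$ degrees of freedom. For $f\in C^\infty(\mathbb R)$,
$$S_n(f)\Rightarrow\mathcal N\big(\mathfrak m(f),\ \mathfrak v(f)+2f_1^2\big).$$

**Poincaré inequality** [DS]. The random transposition walk on $p$ symbols has spectral gap $2/(p-1)$. Hence a real function $F$ of a uniform permutation satisfies
$$\operatorname{Var}F\le p^{-1}\sum_{j<l}\mathbb E(F-F^{jl})_+^2,$$
where $F^{jl}$ is its value after transposing $j$ and $l$.

We use the Efron–Stein inequality in the form $\operatorname{Var}Z\le\sum_i\mathbb E|Z-Z_i|^2$, where $Z_i$ is any variable not depending on the $i$th input.

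**Convention.** The variable $z$ ranges over a bounded subset of $\mathbb C\setminus[0,\infty)$ that carries $\nu$ and contains $-1$. The symbols $\lesssim$, $O$ and $o$ may hide a factor $C\eta(z)^{-C}$. Such bounds can be integrated against $|\nu|$, using Hölder's inequality for powers of integrals.

### 3.1 Rank-one updates

If $q$ is the Stieltjes transform of a finite positive measure on $[0,\infty)$, then
$$|q(z)|\lesssim q(-1),\qquad 1+q(-1)\lesssim|1+q(z)|.\tag{3}$$
Indeed, $1+x\lesssim|x-z|\lesssim1+x$ for $x\ge0$. Also, with $\vartheta=|\arg z|$, the numbers $1$ and $(x-z)^{-1}$ lie in a sector of opening $\pi-\vartheta$. Projecting onto its bisector retains at least the fraction $\sin(\vartheta/2)\ge\eta/(2|z|)$ of each modulus.

Let $A\ge0$ act on $H$, and let $G=(A-z)^{-1}$, extended by zero on $\mathbf 1$. Differentiating $\operatorname{tr}f(A+txx^T)$ in $t$ gives
$$\Delta_f(A,x):=\operatorname{tr}f(A+xx^T)-\operatorname{tr}f(A)=\int\log(1+x^TGx)\,d\nu.\tag{4}$$
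By interlacing, $|\Delta_f|\le\|f'\|_{L^1}$. Adding $xx^T$ changes $G$ by $-\beta Gxx^TG$, where $\beta=(1+x^TGx)^{-1}$. Both resolvents have norm at most $1/\eta$, so
$$|\beta|\lesssim1,\qquad|\beta|\,|Gx|^2\lesssim1.\tag{5}$$

The Stieltjes transform $m$ of $\pi_\gamma$ satisfies
$$1+zm=\frac m{1+\gamma m},\qquad \tfrac12\le m(-1)\le1.\tag{6}$$
Put $J_f=\int\log(1+\gamma m)\,d\nu$.

**Lemma 3.** *For $f\in\mathcal A$,*
$$\varphi_f(\tau)=\int\log(1+\gamma\tau m)\,d\nu-J_f,$$
*and $|\varphi_f^{(j)}(\tau)|\le C_j(1+\tau)^{-j}$ for $j\ge1$. Also $|\varphi_f|\le\|f'\|_{L^1}$, and $\varphi_f$ is nondecreasing if $f$ is.*

*Proof.* Let $\psi(r)$ be the right side at $\tau=1+r/\sqrt\gamma$, and let $\zeta=-\sqrt\gamma\,m/(1+\gamma m)$. By (6), $z=x(\zeta)$. So $|\zeta|\ne1$, and since $\zeta\to0$ as $z\to-\infty$, we have $|\zeta|<1$. Comparing $z$ with $x(\zeta/|\zeta|)\ge0$ gives $(1-|\zeta|)^{-1}\lesssim1$.

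The formula $\psi'(r)=-\int\zeta(1-r\zeta)^{-1}d\nu$ therefore extends $\psi$ analytically to the unit disc, smoothly up to the boundary. Moreover,
$$z-x(r)=(\sqrt\gamma/\zeta)(1-\zeta r)(1-\zeta/r).$$
Taking logarithmic derivatives shows that $f(x(r))-\psi(r)-\psi(1/r)$ is constant on the connected set $\{|r|=1\}\cup\{r\ge-\sqrt\gamma:|r|\ge1\}$. Since $\psi(0)=0$, comparison of Fourier coefficients shows that the constant is $f_0$ and that $\psi(r)=\sum_{j\ge1}f_jr^j$ on the disc. This proves the formula. The derivative bounds follow from (3).

Finally, apply (4), which holds in any dimension, to diagonal matrices with spectral distributions tending to $\pi_\gamma$ and to vectors with equal coordinates. This exhibits $\varphi_f(\tau)$ as a limit of $\operatorname{tr}f(A+\tau xx^T)-\operatorname{tr}f(A+xx^T)$ with $|x|^2=\gamma$. Interlacing gives the last two claims. ∎

### 3.2 Random permutations

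Let $\mathbb E'$ average over permutations of the coordinates of $u$, with everything else fixed. Then $\mathbb E'u=0$ and $\mathbb E'uu^T=P/d$.

**Lemma 4.** *Let $Y,Y'$ be complex symmetric matrices with zero trace and zero row sums. Then*
$$\mathbb E'(u^TYu)(u^TY'u)=b_1\operatorname{tr}YY'+b_2\sum_jY_{jj}Y'_{jj},$$
*where $b_1=2p^{-2}(1+O(s))$ and $b_2=s/p+O(p^{-2})$. Moreover,*
$$\mathbb E'|u^TYu|^3\le C\|Y\|s^{1/4}\,\mathbb E'|u^TYu|^2,\qquad\mathbb E'(v^Tu)^4\le Cs|v|^4/p\quad(v\in H).$$

*Proof.* By polarization take $Y=Y'$. Put $t_1=\operatorname{tr}Y^2$ and $t_2=\sum_jY_{jj}^2$. Group the terms of $(u^TYu)^2$ by the multiplicities of their four indices. The zero-sum conditions give the following table, where $(p)_j$ is a falling factorial.

| Multiplicities | Moment of $u$ | Sum of coefficients |
|---|---|---|
| 4 | $s/p$ | $t_2$ |
| 2, 2 | $(1-s)/(p)_2$ | $2t_1-3t_2$ |
| 3, 1 | $-s/(p)_2$ | $-4t_2$ |
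| 2, 1, 1 | $(2s-1)/(p)_3$ | $12t_2-4t_1$ |
| 1, 1, 1, 1 | $3(1-2s)/(p)_4$ | $2t_1-6t_2$ |

Since $s\ge1/p$, this proves the first formula. Taking $Y=vv^T-|v|^2P/d$ gives the last bound.

Put $\chi=u^TYu$. The first formula gives $\mathbb E'|\chi|^2\le Cs\|Y\|^2$. A transposition changes $\chi$ by at most
$$2|u_j-u_l|\,|(Yu)_j-(Yu)_l|+2\|Y\|(u_j-u_l)^2.$$
Hence
$$p^{-1}\sum_{j<l}|\chi-\chi^{jl}|^2\le C\|Y\|^2\|u\|_\infty^2\le C\|Y\|^2s^{1/2}.$$
Apply the Poincaré inequality to $|\chi|^2$, using $(|\chi|^2-|\chi^{jl}|^2)_+\le2|\chi||\chi-\chi^{jl}|$. This yields $\mathbb E'|\chi|^4\le C\|Y\|^2s^{1/2}\mathbb E'|\chi|^2$. Cauchy–Schwarz gives the third-moment bound. ∎

### 3.3 Resolvent estimates

In this subsection $\tau\to1$ and $s\to0$ in probability. This holds if $L=o(n)$, and it implies $K=o(n)$. Define $\tau_*$ by $(1+\tau_*)^{-1}=\mathbb E(1+\tau)^{-1}$. Then $\tau_*\to1$ and
$$\mathbb P(\tau>2)+\mathbb E[(\tau-\tau_*)^2\wedge1]\lesssim K/n.\tag{7}$$
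Gaussian rows have $L=O(1)$.

Write $x_i=y_i/\sqrt N=\sqrt{\gamma\tau_i}\,u_i$. A *hybrid* is a sum $A=\sum x_ix_i^T$ over at most $n$ independent rows, each either Gaussian or of the given law. For its resolvent, put
$$g=d^{-1}\operatorname{tr}G,\qquad\delta=g-m,\qquad G^\circ=G-gP,\qquad\mathcal D=p^{-1}\sum_j|G^\circ_{jj}|^2.$$
For a further independent row, put $\chi=u^TG^\circ u$. By Lemma 4,
$$\mathbb E'\chi=0,\qquad\mathbb E'|\chi|^2\lesssim p^{-1}+s\mathcal D.\tag{8}$$
A superscript $(i)$ means that row $i$ is omitted, and $\beta_i=(1+x_i^TG^{(i)}x_i)^{-1}$.

**Lemma 5.** *Every hybrid satisfies $\mathbb E\mathcal D\lesssim K/n$. If it has $N$ rows, then*
$$\|\delta\|_{L^4}\lesssim n^{-1/2}+K/n+\min\{L/n,\ \mathbb E(|\tau-1|\wedge1)\}.$$

*Proof.* Exchangeability gives $\mathbb EG^\circ_{jj}=0$. The diagonal of $G^\circ$ is that of $G$ minus its average, and subtracting the average contracts the Euclidean norm. So Efron–Stein gives
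$$\mathbb E\mathcal D\le\frac1p\sum_i\mathbb E\,|\beta_i|^2\sum_j|(G^{(i)}x_i)_j|^4.$$
On $\{\tau_i>2\}$ the $i$th integrand is $O(1)$ by (5). On $\{\tau_i\le2\}$ its permutation average is $O(s_i)$ by Lemma 4. Now (7) proves the first claim.

Put $\bar g=\mathbb Eg$. One row changes $g$ by $O(1/n)$, so Azuma's inequality gives $\|g-\bar g\|_{L^4}\lesssim n^{-1/2}$. Taking the trace of $AG$ gives
$$1+zg=d^{-1}\sum_i(1-\beta_i).\tag{9}$$
Let $h(\tau)=(1+\gamma\tau\bar g)^{-1}$. By (3), (7) and (8),
$$\mathbb E|\beta_i-h(\tau_i)|\lesssim\mathbb P(\tau_i>2)+\mathbb E|u_i^TG^{(i)}u_i-\bar g|\lesssim n^{-1/2}+K/n.$$
Since $h,h',h''$ are $O(1)$, we also have $|\mathbb Eh(\tau)-h(1)|\lesssim\min\{L/n,\mathbb E(|\tau-1|\wedge1)\}$. For a Gaussian row this difference is $O(1/n)$. Thus $e=1+z\bar g-\bar g/(1+\gamma\bar g)$ obeys the bound claimed for $\delta$.

By (6),
$$(1+\gamma\bar g)e=(\bar g-m)\Big(z+\gamma z\bar g-\frac1{1+\gamma m}\Big).$$
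The three terms in the last factor have imaginary parts of the same sign. When $\operatorname{Re}z<0$, they also have nonpositive real parts. That factor therefore has modulus at least $\eta$, and $|\bar g-m|\lesssim|e|$. ∎

**Lemma 6.** *Let $B^0=\sum_{i\le n}x_ix_i^T$. If $L=o(n)$ and $f\in\mathcal A$, then $\operatorname{tr}f(B^0)-\operatorname{tr}f(B)=J_f+o_P(1)$.*

*Proof.* Put $t=\sum_ix_i$ and $v=t/\sqrt n$, so that $B^0=B+vv^T$ and $\mathbb E|v|^2=O(1)$. Fix $z$, and let $G$ be the resolvent of $B^0$. Then
$$v^TGv=\frac1n\sum_i(1-\beta_i+\beta_i\zeta_i),\qquad\zeta_i=x_i^TG^{(i)}t^{(i)}.$$
By (8) and Lemma 5, $\beta_i-(1+\gamma m)^{-1}\to0$ in $L^2$. Since $\mathbb Ex_ix_i^T=(\mathbb E\tau/N)P$, we have $\mathbb E|\zeta_i|^2\lesssim1$. Next,
$$G^{(1)}t^{(1)}-G^{(12)}t^{(12)}=\frac{1-x_2^TG^{(12)}t^{(12)}}{1+x_2^TG^{(12)}x_2}\,G^{(12)}x_2$$
has bounded mean square norm by (5). Hence $\zeta_1$ is within $O(n^{-1/2})$ in $L^2$ of a variable not depending on $x_2$. Averaging over $x_2$ annihilates $\zeta_2$, so $\mathbb E\zeta_1\bar\zeta_2\to0$ and $n^{-1}\sum\zeta_i\to0$ in $L^2$. Consequently,
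$$1+v^T(B-z)^{-1}v=(1-v^TGv)^{-1}=1+\gamma m+o_P(1).$$
The logarithm of the left side is $O(\log(2+|v|^2))$, so it is bounded in $L^2$. The logarithms therefore converge in $L^1$. Conclude by (4) and dominated convergence in $z$. ∎

## 4. Proof of Theorem 2

For any $n$ independent rows, define
$$\Phi^0=\operatorname{tr}f(B^0)-J_f-d\int f\,d\pi_\gamma-\sum_i\varphi_f(\tau_i).$$
Write $\Phi^0_G$ when all rows are Gaussian. If $L=o(n)$, Lemma 6 gives $\Phi_n(f)=\Phi^0+o_P(1)$.

Single out one row, and let $A$ be the hybrid of the others. By (4) and Lemma 3, $\Phi^0$ equals a function of the other rows plus the real variable
$$R=\int[\log(1+\gamma\tau q)-\log(1+\gamma\tau m)]\,d\nu,\qquad q=u^TGu=m+\chi+\delta.\tag{10}$$

### 4.1 Part (i)

**Gaussian rows.** Here $\gamma\sum(\tau_i-1)^2\to2$ and $\sum|\tau_i-1|^3\to0$ in probability. With $v$ as in Lemma 6,
$$\gamma\sum(\tau_i-1)=\operatorname{tr}B-d+|v|^2-\gamma=\operatorname{tr}B-d+o_P(1).$$
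Taylor expansion of $\varphi_f$ gives $\Phi_n(f)=S_n(f-f_1x/\sqrt\gamma)-2f_2+o_P(1)$. Subtracting this linear function removes $f_1$ and leaves $\mathfrak m$ and $\mathfrak v$ unchanged. The Wishart CLT therefore proves (1) for Gaussian rows.

**One row.** Assume $L=o(n)$, and put
$$\lambda=n^{-1}+L^2/n^2,\qquad\omega=(|\tau-1|\wedge1)+s^{1/4}.$$
Since $\mathbb E[1+\tau;\tau>2]\le9L/n$, Lemma 5 gives
$$\mathbb E(1+\tau)\omega\to0,\quad\mathbb E(1+\tau)s\lesssim L/n,\quad\mathbb E\mathcal D\lesssim L/n,\quad\|\delta\|_{L^4}\lesssim\sqrt\lambda.\tag{11}$$

Set $a(\tau)=\gamma\tau/(1+\gamma\tau m)$ and $\varepsilon=a(\tau)(\chi+\delta)$. By (3), $a$ and its first two derivatives are $O(1)$, so $|\mathbb Ea(\tau)-a(1)|\lesssim L/n$. The integrand in (10) is $\log(1+\varepsilon):=\int_0^1\varepsilon(1+t\varepsilon)^{-1}dt$. Applying (3) to $\gamma\tau(tq+(1-t)m)$ gives
$$\int_0^1\frac{dt}{|1+t\varepsilon|}\lesssim\int_0^1\frac{(1+\tau)\,dt}{1+(1-t)\tau}\lesssim\log(2+\tau).$$
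Hence, for $j=1,2,3$,
$$\Big|\log(1+\varepsilon)-\sum_{1\le l<j}\frac{(-1)^{l-1}\varepsilon^l}l\Big|\lesssim|\varepsilon|^j\log(2+\tau).\tag{12}$$

By (8) and (11), $\mathbb E(1+\tau)|\varepsilon|^2\lesssim\lambda$. So, for a row of either type,
$$\mathbb ER^2\lesssim\lambda,\qquad\mathbb ER=\int a(1)\,\mathbb E\delta\,d\nu+O(\lambda).$$
Efron–Stein, and replacing the rows one at a time by Gaussian rows, give
$$\operatorname{Var}\Phi^0\lesssim n\lambda,\qquad|\mathbb E\Phi^0-\mathbb E\Phi^0_G|\lesssim n\lambda.\tag{13}$$
The variable $\Phi^0_G$ converges in law and has bounded variance, so $\mathbb E\Phi^0_G\to\mathfrak m(f)-2f_2$. This proves $\Phi_n(f)=O_P(1+L^2/n)$.

**Second-order matching.** Define
$$\mathcal C(z,z')=a_z(1)a_{z'}(1)\big[\delta(z)\delta(z')+2p^{-2}\operatorname{tr}G^\circ(z)G^\circ(z')\big],$$
which depends only on $A$. Lemma 4 gives
$$|\mathbb E'\varepsilon(z)\varepsilon(z')-\mathcal C(z,z')|\lesssim\omega\big(p^{-1}+|\delta(z)\delta(z')|\big)+s\sqrt{\mathcal D(z)\mathcal D(z')},\tag{14}$$
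$$\mathbb E'|\varepsilon|^3\lesssim\omega(p^{-1}+s\mathcal D)+|\delta|^3.\tag{15}$$

Now let $L=o(\sqrt n)$. By (11) and the independence of the row from $A$, both right sides have expectation $o(1/n)$, even after multiplication by $1+\tau$. By (12),
$$e^{\mathrm iR}=1+\mathrm i\int\Big(\varepsilon-\frac{\varepsilon^2}2\Big)d\nu-\frac12\Big(\int\varepsilon\,d\nu\Big)^2+O\Big((1+\tau)\int|\varepsilon|^3d|\nu|\Big).$$
For the linear term, $\mathbb E'\varepsilon=a(\tau)\delta$. With $h=h_n(\tau)$,
$$|\mathbb Ee^{\mathrm ih}(a(\tau)-a(1))|\lesssim L/n+\|h\|_{L^2}\sqrt{L/n}\lesssim L/n,$$
and $(L/n)\mathbb E|\delta|=o(1/n)$. Therefore, uniformly over hybrids,
$$\mathbb E\big|\mathbb E[e^{\mathrm ih+\mathrm iR}\mid A]-(1+\Lambda)\,\mathbb Ee^{\mathrm ih}\big|=o(1/n),\tag{16}$$
where
$$\Lambda=\mathrm i\int\big(a(1)\delta-\tfrac12\mathcal C(z,z)\big)d\nu-\tfrac12\iint\mathcal C\,d\nu\,d\nu .$$
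The same estimate holds for a Gaussian row, with $h=0$ and the same $\Lambda$.

Let $\Phi^0_{[j]}$ be the statistic whose first $j$ rows have the given law and whose other rows are Gaussian. Put
$$Z_j=(\mathbb Ee^{\mathrm ih})^{n-j}\ \mathbb E\exp\Big(\mathrm i\Phi^0_{[j]}+\mathrm i\sum_{i\le j}h_n(\tau_i)\Big).$$
By (16), $Z_j-Z_{j-1}=o(1/n)$ uniformly in $j$. Hence $Z_n-Z_0\to0$. Applying this to all real multiples of $f$ proves (1) and (2).

**Estimated scale.** Truncating at $\tau=2$ shows that $\sum(\tau_i-1)=O_P(L)$. Hence $\sum(h(\tau_i)-h(1))=O_P(L)$ whenever $h'$ and $h''$ are bounded. Put $t=1/\bar\tau=1+O_P(L/n)$.

For $f\in C_c^\infty$, both $x^2f''(x)$ and $\tau^2\varphi_f''(\tau)$ are bounded. So rescaling by $t$ changes $\Phi_n(f)$ by
$$(t-1)\Big[\operatorname{tr}Bf'(B)-\sum\tau_i\varphi_f'(\tau_i)\Big]+O_P(L^2/n).$$
By (1) for the function $xf'(x)$, the bracket equals $d\int xf'\,d\pi_\gamma-n\varphi_f'(1)+O_P(L)$. By (6), $d\int xf'\,d\pi_\gamma=N\varphi_f'(1)$. The total change is therefore $O_P(L^2/n)=o_P(1)$. ∎

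### 4.2 Part (ii)

For $f\in\mathcal A_b$, both $\Phi_n(f)-\Phi^0$ and $R$ are bounded. Let $R_*$ be the integral (10) with $(\tau,q)$ replaced by $(\tau_*,g)$. It depends only on $A$, so $\operatorname{Var}\Phi^0\le n\mathbb E|R-R_*|^2$.

On $\{\tau\le2\}$, (3) gives $|R-R_*|\lesssim\int(|\chi|+|\tau-\tau_*||\delta|)\,d|\nu|$. By (7), (8) and Lemma 5, this event contributes $O(n^{-1}+K^2/n^2)+o(K/n)$ to $\mathbb E|R-R_*|^2$.

On $\{\tau>2\}$, use $|R_*|\lesssim\int|\delta|\,d|\nu|$ and
$$|R|\lesssim\int|q-m|\,d|\nu|+|q(-1)-m(-1)|.$$
If $q(-1)\ge1/4$, this follows from (3), uniformly in $\tau$. Otherwise the last term is at least $1/4$, and $R$ is bounded. Since $\mathbb E'|q-m|^2\lesssim p^{-1}+\mathcal D+|\delta|^2$, this event contributes $o(\mathbb P(\tau>2))=o(K/n)$.

As $K=o(n)$, the claim follows. ∎

### 4.3 Part (iii)

It suffices to treat $F=\operatorname{tr}f(B^0)$, which differs from $\operatorname{tr}f(B)$ by a bounded amount. Let $\mathbb E_i$ condition on the first $i$ rows, and let $A_i=B^0-x_ix_i^T$. Then $F-\mathbb EF=\sum D_i$, with bounded martingale differences $D_i=(\mathbb E_i-\mathbb E_{i-1})\Delta_f(A_i,x_i)$.

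Define $\tilde D_i$ in the same way from $\Delta_f(A_i,x_i)\mathbf 1_{\{\tau_i\le t_0\}}$. Then
$$\mathbb E\Big(\sum_i(D_i-\tilde D_i)\Big)^2\le Cn\,\mathbb P(\tau>t_0).\tag{17}$$
Changing one row of $A_i$ changes its resolvent by a matrix $Y$ of rank at most two and norm $O(1)$. By (3) and (4), it changes $\Delta_f(A_i,x_i)$ by $O(\int|x_i^TYx_i|\,d|\nu|)$. Also $\mathbb E[|x_i^TYx_i|;\tau_i\le t_0]\lesssim t_0/n$, because $\mathbb E'uu^T=P/d$.

Thus each earlier row changes $\mathbb E_{i-1}\tilde D_i^2$ by $O(t_0/n)$, and $\operatorname{Var}(\mathbb E_{i-1}\tilde D_i^2)\lesssim t_0^2/n$. So $n^{-1}\sum\mathbb E_{i-1}\tilde D_i^2$ concentrates at its mean. The martingale CLT, along subsequences where this mean converges, shows that $n^{-1/2}\sum\tilde D_i$ is asymptotically normal. Let $t_0\to\infty$ and use (17). ∎

## 5. Proof of Theorem 1

### 5.1 Estimates for one row

Assume $0<\sigma^2<\infty$ and $\theta=\rho^2$. Let $\xi_1,\dots,\xi_p$ be the standardized entries of one row, and put
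$$V=\frac1p\sum\xi_j,\qquad T=\frac1p\sum\xi_j^2,\qquad U=T-1.$$
When the row sum is positive,
$$y_j=\frac{\xi_j-V}{1+\rho V},\qquad\tau=\frac pd\,\frac{T-V^2}{(1+\rho V)^2}.\tag{18}$$
Always $\tau\le p/\rho^2$. Also $1\lesssim k_p\le\ell_p=o(p)$.

**Lemma 7.** *We have $\mathbb Es\lesssim k_p/p$ and $L\lesssim\ell_p$. Uniformly over functions with $|h^{(j)}(x)|\le C(1+x)^{-j}$ for $j=0,1,2$,*
$$\mathbb Eh(\tau)=\mathbb Eh(T)+o(p^{-1/2}).\tag{19}$$
*If moreover $h(1)=0$ and $k_p\to\infty$, then*
$$\operatorname{Var}h(\tau)=p\,\mathbb Eh(1+\xi^2/p)^2+o(k_p/p).\tag{20}$$

*Proof.* Lower deviations of means of i.i.d. nonnegative variables are exponentially unlikely. So $T\ge3/4$ and $V^2\le1/4$ outside an event of probability $O(1/p)$. When both hold, $s\lesssim p^{-1}+\sum_j(\xi_j^4/p^2\wedge1)$. This bounds $\mathbb Es$.

Write $\tau-1=U-2\rho V+W$. On $E=\{1+\rho V\ge1/2\}$, (18) gives
$$|W|\lesssim V^2+|U|(|V|\wedge1)+T/p.\tag{21}$$
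Off $E$ we have $|W|\lesssim p+T$. This has exponentially small integral over $E^c$, because
$$\mathbb E[T;E^c]=\mathbb E[\xi_1^2;E^c]\le\mathbb P\Big(\sum_{j\ge2}w_j<p\mu/2\Big).$$
Split each $\xi_j^2$ according to whether it exceeds $p$. Using the variance of the small parts and the first moment of the large parts gives $\mathbb E(U^2\wedge|U|)\lesssim\ell_p/p$. Hence $\mathbb E|W|\lesssim\ell_p/p$. Since $\mathbb EU=\mathbb EV=0$ and $(\tau-1)^2/(1+\tau)\lesssim(U^2\wedge|U|)+V^2+|W|$, we obtain $L\lesssim\ell_p$.

Next,
$$h(\tau)=h(T)-2\rho VTh'(T)+O(V^2+1/p).$$
For $|V|$ below a small constant, this is Taylor's formula applied to (18). Otherwise every term is $O(V^2)$. Since $\mathbb EV=0$ and $Th'(T)-h'(1)\to0$ in $L^2$, (19) follows. As $h$ is bounded, we also get $\mathbb E|h(\tau)-h(T)|^2\lesssim1/p$.

Finally, for $x,t\ge0$,
$$|h(t+x)-h(t)-h(1+x)+h(1)|\lesssim(x\wedge1)(|t-1|\wedge1).$$
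Apply this with the independent variables $x=\xi_j^2/p$ and $t=T-x$. Efron–Stein gives
$$\operatorname{Var}\Big(h(T)-\sum_jh(1+\xi_j^2/p)\Big)=o(k_p/p).$$
The sum has variance $p\,\mathbb Eh(1+\xi^2/p)^2+O(1/p)$, which is $O(k_p/p)$. This proves (20). ∎

### 5.2 Part (a)

We have
$$p^2\mathbb P(|\xi|>\sqrt p)\le\ell_p=\int_0^{\sqrt p}4x^3\mathbb P(|\xi|>x)\,dx+2p\int_{\sqrt p}^\infty x\,\mathbb P(|\xi|>x)\,dx.$$
Since $p(n+1)/p(n)\to1$, it follows that $\ell_p=o(\sqrt p)$ if and only if $x^3\mathbb P(w>x)\to0$. Sufficiency, including the claim about $\hat\theta=\theta\bar\tau$, now follows from Theorem 2(i) and Lemma 7.

For necessity, pass to a subsequence on which $\ell_p\gtrsim\sqrt n$. Take $f(x)=\log(1+x)$, so that $\nu$ is the unit mass at $z=-1$ and all quantities are real. We show that each replacement lowers the mean. Below, $c_0>0$ may change from line to line.

**Step 1: the deficit $\Gamma=a(1)-\mathbb Ea(\tau)$.** Put $b=\gamma m$, so that $a(T)=m^{-1}(1-\int_0^\infty e^{-t}e^{-tbT}dt)$. Jensen's inequality gives $\mathbb Ee^{-tbT}\ge e^{-tb}$. For $1\le t\le2$, the bound $e^{-x}-1+x\ge c_0(x^2\wedge x)$ for $x\ge0$ improves this to
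$$\mathbb Ee^{-tbT}\ge(1-tb/p+c_0\ell_p/p^2)^p\ge e^{-tb}(1+c_0\ell_p/p-C/p).$$
With (19), we get $\Gamma\gtrsim\ell_p/n$. In particular, $1/n\le\lambda\lesssim\Gamma^2$.

**Step 2: the resolvent bias.** Let $A$ be a hybrid with $N$ rows, of which $j$ have the given law. Write $\delta_j$ for its $\delta$. By concavity in $q$,
$$\frac{\gamma\tau q}{1+\gamma\tau q}\le m\,a(\tau)+\frac{\gamma\tau}{(1+\gamma\tau m)^2}(q-m).$$
Insert this in (9) and take expectations. We have $\mathbb E[u_i^TG^{(i)}u_i\mid\tau_i]=\mathbb Eg+O(1/n)$ and $(N/d)m\,a(1)=1-m$. Gaussian rows satisfy $\mathbb Ea(\tau)\le a(1)$ by Jensen's inequality. Therefore $(1+C_j)\mathbb E\delta_j\ge mj\Gamma/d-C/n$ for some $C_j\in[0,C]$, and
$$\mathbb E\delta_j\ge c_0j\Gamma/n-C/n.\tag{22}$$

**Step 3: replacement.** For a Gaussian row, (12), (14) and (15) give
$$\mathbb ER=a(1)\mathbb E\delta-\tfrac12\mathbb E\mathcal C+o(\lambda),$$
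because $\mathbb E(1+\tau)s$ and $\mathbb Ea(\tau)-a(1)$ are then $O(1/n)$.

For a row of the given law, choose $\omega_n\to0$ with $\mathbb P(\omega>\omega_n)\to0$. On $\{\omega>\omega_n\}$ use $\log(1+\varepsilon)\le\varepsilon$. Elsewhere use $\log(1+\varepsilon)\le\varepsilon-\varepsilon^2/2+\varepsilon^3/3$. Since $b_2\ge-Cp^{-2}$ in Lemma 4,
$$\mathbb E'\varepsilon^2\ge\mathcal C-C\omega(p^{-1}+\delta^2)-C\mathcal D/p.$$
Together with (11), (15) and $\mathbb E\mathcal C\lesssim\lambda$, this gives
$$\mathbb ER\le(a(1)-\Gamma)\mathbb E\delta-\tfrac12\mathbb E\mathcal C+o(\lambda).$$
Summing over the $n$ replacements and using (22),
$$\mathbb E\Phi^0-\mathbb E\Phi^0_G\le-c_0n\Gamma^2.\tag{23}$$

Suppose (1) held. By (13), $\operatorname{Var}\Phi^0\lesssim n\Gamma^2$, so tightness gives $|\mathbb E\Phi^0|\lesssim1+\sqrt{n\Gamma^2}$. Then (23) forces $n\Gamma^2=O(1)$. Thus $\Phi^0$ is bounded in $L^2$, and (1) implies that the left side of (23) tends to zero. This contradicts $n\Gamma^2\gtrsim1$. ∎

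### 5.3 Part (b)

Now $L=O(1)$. By the classical CLT and convergence of second moments, $pU^2$ and $pV^2$ are uniformly integrable. So is $pW$, by (21) and the estimate off $E$. Expanding (18),
$$pW=1+(3\rho^2-1)pV^2-2\rho\,pUV+o_P(1).$$
Hence $p\mathbb EW\to\kappa'$. By the law of large numbers for uniformly integrable arrays, $\sum_iW_i\to\kappa'/c$ and $\sum_i(\tau_i-1)^2\to\kappa/c$ in probability. Uniform integrability also gives $\max_i|\tau_i-1|\to0$ in probability.

The classical CLT gives $\sum_i(U_i-2\rho V_i)\Rightarrow\mathcal N(0,\kappa/c)$. Taylor expansion of $\varphi_f$ therefore yields
$$\sum_i\varphi_f(\tau_i)\Rightarrow\mathcal N(\kappa'f_1/\sqrt c+\kappa f_2,\ \kappa f_1^2).$$
Since $\mathbb E\varphi_f(\tau)^2\lesssim L/n$, (1) and (2) prove (b) for $f\in\mathcal A$.

It remains to localize. We use the known fact that, for standardized i.i.d. entries with finite fourth moment, the largest and smallest nontrivial sample covariance eigenvalues converge to $x_\pm$, with or without centring at the sample mean [BY, XZ].

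Let $\Xi=(\xi_{ij})$, and let $P_n$ be the $n\times n$ centring projection. Since $n\mathbb EV^4\to0$, we have $\max_i|V_i|\to0$ in probability. So (18) gives $\|B-N^{-1}P\Xi^TP_n\Xi P\|\to0$ in probability. Apply the quoted fact and interlacing to $\Xi^TP_n\Xi$ if $c\le1$, and to $\Xi P\Xi^T$ if $c>1$. With probability tending to one, the largest $\min(d,N)$ eigenvalues of $B$ lie in any fixed neighbourhood of $[x_-,x_+]$.

The remaining eigenvalues are zero and cancel against the atom of $\pi_\gamma$ in $S_n(f)$. Thus $f$ can be replaced by a function in $C_c^\infty$. ∎

*Comparison with [JQL].* Their statistic includes the structural zero and is centred by $p\int f\,d\pi_{p/N}$. It differs from ours by a convergent deterministic sequence. For an exponential basis with $c=1$ and $f=x^3$, we have $\kappa=4$, $\kappa'=-1$ and $(f_0,f_1,f_2,f_3)=(20,15,6,1)$. Part (b) gives mean $3$ and variance $1050$. The change of centring adds $-10$, which reproduces their tabulated values $-7$ and $1050$.

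### 5.4 Part (c)

Lemma 7 with $h(x)=\frac12-\frac1{1+x}$ gives $K\asymp k_p$. By Theorem 2(ii),
$$S_n(f)-\mathbb ES_n(f)=\sum_i\big(\varphi_f(\tau_i)-\mathbb E\varphi_f(\tau_i)\big)+o_{L^2}(\sqrt{k_p}).$$
The summands are i.i.d. and uniformly bounded. By (20), their total variance is $\sigma_n^2(f)+o(k_p)$, which is $O(k_p)$. Lindeberg's theorem gives asymptotic normality.

Suppose $f$ is nondecreasing and not constant on $[x_-,x_+]$. Integration by parts gives
$$\varphi_f'(1)=\sqrt\gamma f_1\to\frac{2c}\pi\int_0^\pi f'(1+c+2\sqrt c\cos t)\sin^2t\,dt>0.$$
By Lemma 3, $\varphi_f$ is nondecreasing with bounded second derivative. So $\varphi_f(1+x)\gtrsim x\wedge1$ for $x\ge0$, and $\sigma_n^2(f)\gtrsim k_p$.

The claim about the centring follows from $\Phi_n(f)=O_P(1+\ell_p^2/n)$. ∎

### 5.5 Part (d)

The first claim is Theorem 2(iii). For the second, choose $a_p$ with $p\,\mathbb P(w>a_p)\to1$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process. We use the classical stable limit theorem in series form [LWZ].

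- If $\alpha<1$, take $\theta=p$. Then $\tau\Rightarrow\sum\Gamma_j^{-2/\alpha}/(\sum\Gamma_j^{-1/\alpha})^2$.
- If $1\le\alpha<2$, put $b_p=p\,\mathbb E[w;w\le a_p]$ and take $\theta=pa_p^2/b_p^2\to\infty$. Then $\sum_jw_j/b_p\to1$ in probability, and $\tau\Rightarrow\sum\Gamma_j^{-2/\alpha}$.

In both cases the limit is almost surely positive and has $0$ in its support.

Let $f(x)=\log\frac{1+x}{2+x}$ and $Y=(A_1+1)^{-1}(A_1+2)^{-1}$, where $A_1=B^0-x_1x_1^T$. By (4),
$$\frac{x_1^TYx_1}{1+|x_1|^2}\le\Delta_f(A_1,x_1)\le|x_1|^2.$$
By exchangeability, $\mathbb EY$ is a multiple of $P$. This multiple is bounded below. To see this, choose $t_0$ with $n\mathbb P(\tau>t_0)\le d/8$. With probability at least $1/2$, at most $d/4$ rows have $\tau_i>t_0$. The other rows contribute trace at most $2dt_0$, so at least half the eigenvalues of $A_1$ are at most $8t_0$.

Hence
$$c_0\frac{\tau_1}{1+\tau_1}\le\mathbb E[\Delta_f(A_1,x_1)\mid x_1]\le C\tau_1.$$
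By the two properties of the limit law of $\tau$, the middle variable has variance bounded away from zero. It equals $\mathbb E[\operatorname{tr}f(B^0)\mid x_1]$ up to an additive constant. The centred projections onto different rows are orthogonal, so $\operatorname{Var}\operatorname{tr}f(B^0)\gtrsim n$. Since $\operatorname{tr}f(B^0)-\operatorname{tr}f(B)$ is bounded, the proof is complete. ∎

## References

[BS] Z. D. Bai, J. W. Silverstein, CLT for linear spectral statistics of large-dimensional sample covariance matrices, *Ann. Probab.* 32 (2004).

[BY] Z. D. Bai, Y. Q. Yin, Limit of the smallest eigenvalue of a large dimensional sample covariance matrix, *Ann. Probab.* 21 (1993).

[BLPZ] Z. Bao, L.-C. Lin, G. Pan, W. Zhou, Spectral statistics of large dimensional Spearman's rank correlation matrix and its application, *Ann. Statist.* 43 (2015).

[BGM] F. Benaych-Georges, A. Guionnet, C. Male, Central limit theorems for linear statistics of heavy tailed random matrices, *Comm. Math. Phys.* 329 (2014).

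[BM] F. Benaych-Georges, A. Maltsev, Fluctuations of linear statistics of half-heavy-tailed random matrices, *Stochastic Process. Appl.* 126 (2016).

[C] S. Chatterjee, A generalization of the Lindeberg principle, *Ann. Probab.* 34 (2006).

[DS] P. Diaconis, M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981).

[HHS] J. Heiny, X. Hu, F. Seo, Non-Gaussian fluctuations for traces of squared sample correlation matrices in high dimensions, arXiv:2608.05871.

[JQL] Q. Jiang, J. Qiu, Z. Li, On eigenvalues of sample covariance matrices based on high-dimensional compositional data, arXiv:2312.14420.

[LWZ] R. LePage, M. Woodroofe, J. Zinn, Convergence to a stable distribution via order statistics, *Ann. Probab.* 9 (1981).

[LPXZ] Y. Li, G. Pan, J. Xie, W. Zhou, Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices, arXiv:2409.12536.

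[M] S. Malysheva, Central limit theorem for traces of the resolvents of half-heavy tailed sample covariance matrices, arXiv:2307.10848.

[NY] J. Najim, J. Yao, Gaussian fluctuations for linear spectral statistics of large random covariance matrices, *Ann. Appl. Probab.* 26 (2016).

[XZ] H. Xiao, W. Zhou, Almost sure limit of the smallest eigenvalue of some sample correlation matrices, *J. Theoret. Probab.* 23 (2010).

[YZ] Y. Yin, W. Zhou, The geometry of spectral fluctuations: on near-optimal conditions for universal Gaussian CLTs, with statistical applications, arXiv:2605.11372.

[ZBY] S. Zheng, Z. D. Bai, J. Yao, Substitution principle for CLT of linear spectral statistics of high-dimensional sample covariance matrices with applications to hypothesis testing, *Ann. Statist.* 43 (2015).
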